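\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=22mm, right=22mm, bottom=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Str}{\mathcal S}
\newcommand{\U}{\mathcal U}

\begin{document}
\title{\Large\textbf{MONOCHROMATIC SUMS AND PRODUCTS OF CONSECUTIVE TERMS IN THE RATIONALS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every finite colouring of the rationals admits an infinite injective sequence for which all sums of two or more consecutive terms, and all products of two or more consecutive terms, have the same colour. In fact this holds in every infinite field. We also show that it fails in the naturals, and in every subring of the rationals in which only finitely many primes are inverted. This strengthens a theorem of Hindman, Ivan and Leader for each such ring, and the strengthened theorem is false for the rationals themselves.
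\end{abstract}

\section{Introduction}
For any finite colouring of the naturals, the Finite Sums Theorem \cite{FST} provides an infinite sequence whose finite sums have one colour, and the same is true with products in place of sums. Can a single sequence do both jobs? In the naturals it cannot, even if we look only at sums and products of two terms \cite{H}.

Fields offer more room. Bergelson, Hindman and Leader \cite{BHL} found a sequence with monochromatic finite sums and products in every \emph{measurable} finite colouring of the reals. For arbitrary colourings the evidence has pointed the other way. Write $\Q_{(k)}$ for the ring obtained from $\mathbb Z$ by inverting the first $k$ primes. Hindman, Ivan and Leader \cite{HIL} proved that every $\Q_{(k)}$ has a finite colouring with no such sequence, and asked what happens in $\Q$.

The purpose of this paper is to show that a substantial part of the infinite sums and products statement is \emph{true} in $\Q$, with no assumption on the colouring. We prove that for every finite colouring of an infinite field there are distinct nonzero elements $x_1,x_2,\dots$ such that all of
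\[
x_i+x_{i+1}+\dots+x_j\qquad\text{and}\qquad x_ix_{i+1}\cdots x_j\qquad(1\le i<j)
\]
have the same colour (Theorem~\ref{main}). We call these the \emph{consecutive sums and products} of the sequence. We also prove that this fails in every $\Q_{(k)}$, and so in $\mathbb N$ (Theorem~\ref{negative}). Thus the obstruction in $\Q_{(k)}$ is already present among consecutive terms, and among consecutive terms it disappears once all primes are inverted.

For one operation, the consecutive statement follows by applying Ramsey's theorem to partial sums; Carlucci \cite{C} studied it as the Adjacent Hindman's Theorem. For two operations that argument is unavailable. Passing to a subsequence of the partial sums replaces a block of terms by its sum, whereas the products need it to be replaced by its product.

As far as we know, this is the first partition theorem for arbitrary colourings of a field in which sums \emph{and} products of unbounded length, from one infinite sequence, lie in one colour class. The closest results bound the length of at least one of the operations. Zhang and Zhuge \cite{ZZ} recently found infinite sets $A,B\subset\mathbb N$ with $(A+B)\cup AB$ monochromatic. Griffin \cite{G} obtains all finite sums together with products of a fixed length, or the reverse, in colours that may differ. We should say plainly what we do not prove: we do not control the colours of the single terms $x_i$, and we do not decide the question of \cite{HIL} about \emph{all} finite sums and products in $\Q$.

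Our starting point is the ergodic theorem of Bergelson and Moreira \cite{BM} for the affine group of a field. The main difficulty is that the later terms must be ever closer to $1$ under certain multiplicative characters, so they cannot all be typical for one affinely invariant measure. We get round this by constructing an invariant mean for which every multiplicative character is invariant under \emph{addition}. We then follow the products with this mean, and the sums with a limit of its conditional means.

The paper is arranged as follows. Section 2 contains some averaging lemmas, and Section 3, which is independent of the rest, gives the colouring of $\Q_{(k)}$. The two means are constructed in Section 4, and the colour is chosen in Section 5. In Section 6 we separate the additive conditions from the multiplicative ones, and in Section 7 we build the sequence.

Outside Section 3, $K$ is a countably infinite field. The letter $\psi$ always denotes a character of $(K,+)$, and $\chi$ a character of $K^\times$, with $\chi(0)=0$. A \emph{mean} on a set $X$ is a finitely additive probability measure on all subsets of $X$. We identify it with a regular Borel probability measure on $\beta X$, and identify bounded functions on $X$ with continuous functions on $\beta X$. This gives us the usual $L^2$ and $L^\infty$ spaces and conditional expectations.

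Finally, we mention that finite sequences are now well understood. Following work of Moreira \cite{M} and of Bowen and Sabok \cite{BS}, Alweiss \cite{A} proved that every finite colouring of $\Q$ has arbitrarily long finite sequences with all their sums and products monochromatic. The same result has been announced for $\mathbb N$ \cite{O}. We use none of these theorems.

\section{Some averaging lemmas}
We begin with three standard facts (see for example \cite[Chapter 2]{KL}), none of which needs ergodicity or separability. Let a countable abelian group act on a Hilbert space by unitaries $U_\gamma$. Let $P$ be the projection onto the fixed vectors, and let $\E_\gamma$ be any invariant mean on the group. Call a vector \emph{weakly mixing} if it is orthogonal to all eigenvectors.
\begin{itemize}
\item[(A)] We have $\E_\gamma\langle U_\gamma v,w\rangle=\langle Pv,w\rangle$.
\item[(B)] If $v$ is weakly mixing then $v\otimes\bar v$ is orthogonal to the fixed vectors of $U\otimes\bar U$. Hence $\E_\gamma|\langle U_\gamma v,w\rangle|^2=0$ for all $w$.
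\item[(C)] For a measure-preserving action, the projection onto the closed span of the eigenfunctions is a conditional expectation.
\end{itemize}

Let $m$ be a mean on $K$ that is invariant under all maps $x\mapsto hx+s$ with $h\ne0$. We write $\E_x$ for averaging with respect to $m$. Finite sets are null, so we may ignore $x=0$, and $\E_x$ is an invariant mean on both $(K,+)$ and $K^\times$. The order of iterated averages matters: in $\E_y\E_z$ the average over $z$ is taken first. The following is a form of van der Corput's lemma.

\begin{lemma}\label{vdc}
Let $(u_x)$ be a bounded family in a Hilbert space. If $\E_x\langle u_{\lambda x},u_x\rangle=0$ for all but finitely many $\lambda\in K^\times$, then $\E_x\langle u_x,w\rangle=0$ for all $w$.
\end{lemma}
\begin{proof}
Choose $\lambda_1,\dots,\lambda_N$ such that no ratio $\lambda_i/\lambda_j$ with $i\ne j$ is exceptional, and put $u'_x=N^{-1}\sum_i u_{\lambda_ix}$. By invariance, $\E_x\langle u_x,w\rangle=\E_x\langle u'_x,w\rangle$ and $\E_x\|u'_x\|^2\le N^{-1}\sup_x\|u_x\|^2$. Now let $N\to\infty$.
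\end{proof}

Given a measure-preserving action of the affine group of $K$ on a probability space, write $T_sf(x)=f(x+s)$ and $M_hf(x)=f(hx)$. Note that $M_hT_s=T_{s/h}M_h$. Let $P_T$ and $P_M$ be the projections onto the $T$-invariant and the $M$-invariant functions. Part (i) below, with its proof, is essentially the theorem of Bergelson and Moreira \cite{BM}. Part (ii) says that a second variable allows us to insert an arbitrary weight.

\begin{lemma}\label{average}
Let $f$ and $g$ be bounded measurable functions, and let $(W_z)_{z\in K}$ be a uniformly bounded family of measurable functions. Then
\begin{itemize}
\item[\rm(i)] $\E_z\int T_zf\cdot M_zg=\int P_Tf\cdot P_Mg$;
\item[\rm(ii)] $\E_y\E_z\int W_z\cdot T_{y+z}f\cdot M_{yz}g=\E_z\int W_z\cdot P_Tf\cdot P_Mg$.
\end{itemize}
\end{lemma}
\begin{proof}
If $f$ is $T$-invariant then (i) follows from (A), so we may assume that $P_Tf=0$. Put $u_z=M_z^{-1}T_zf$. Then
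\[
\langle u_{\lambda z},u_z\rangle=\langle T_{(\lambda^2-1)z}M_\lambda^{-1}f,f\rangle ,
\]
which has mean zero when $\lambda^2\ne1$, by (A). Lemma~\ref{vdc} now gives (i).

For (ii) we use the Hilbert space obtained from bounded families $(V_z)$ with the inner product $\E_z\int V_z\overline{V'_z}$. The operators $M_y$ act unitarily on it, and the map $g\mapsto(M_zg)_z$ is an isometry that intertwines the two actions of $K^\times$. If $f$ is $T$-invariant, (ii) therefore follows from (A). So again assume that $P_Tf=0$, and put $u_y=(T_{y+z}f\cdot M_{yz}g)_z$. By (i),
\[
\langle u_{\lambda y},u_y\rangle=\int P_T\bigl(T_{(\lambda-1)y}f\cdot\bar f\bigr)\cdot P_M\bigl(M_\lambda g\cdot\bar g\bigr).
\]
By (A) this has mean zero in $y$ when $\lambda\neq1$, and we are done by Lemma~\ref{vdc}.
\end{proof}

\section{Colouring the naturals and the rings $\Q_{(k)}$}
Before turning to fields, we show what goes wrong when only finitely many primes are inverted. The idea, which comes from \cite{H,HIL}, is to compare two quantities that both add under multiplication, one governed by the first terms of a sum and the other by the last. The new point is that we may not pass to subsequences.

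\begin{theorem}\label{negative}
For every $k$ there is a finite colouring of $\Q_{(k)}$ such that no injective sequence has its consecutive sums and products monochromatic.
\end{theorem}
\begin{proof}
Let $q$ be a prime that is not among the first $k$, and let $v$ be the $q$-adic valuation, which is non-negative on $\Q_{(k)}$. Let $V$ consist of the usual absolute value and the $p$-adic absolute values for the first $k$ primes. Choose $\theta_1,\theta_2\in(0,\frac1{10})$ such that $\theta_1/\theta_2$ is irrational and $\theta_i\log r\notin\mathbb Z$ for every positive rational $r\ne1$. For $w\in V$ and $x\ne0$, let $b_{w,i}(x)\in(-\frac12,\frac12]$ be congruent to $\theta_i\log|x|_w$ modulo $1$. We give $0$ its own colour, and colour $x\neq0$ by recording
\begin{itemize}
\item[(a)] the residue of $x$ modulo $q$;
\item[(b)] for each $w$ and $i$, whether $b_{w,i}(x)$ is zero, lies in $(0,\frac1{10})$, lies in $(-\frac1{10},0)$, or none of these;
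\item[(c)] for each $w$, whether or not $|b_{w,1}(x)|<1/(v(x)+1)$.
\end{itemize}

Suppose that $(x_n)$ is injective and has monochromatic consecutive sums and products. The colour is not that of $0$, as otherwise $x_3=x_4=0$. In particular no term is zero. Write $S_n=x_1+\dots+x_n$ and $R_n=x_1\cdots x_n$, with $R_0=1$. As $S_2$, $S_4-S_2$ and $S_4$ are congruent modulo $q$, the common residue in (a) is zero. Every term is a difference of two consecutive sums, so $q$ divides every term, and $v(R_n)\to\infty$.

The $S_n$ take infinitely many values, while a subset of $\Q_{(k)}$ that is bounded for every $w\in V$ is finite. So we may fix $w$ for which $|S_n|_w$ is unbounded. From now on we omit $w$ from the notation.

Fix $i$ and consider (b). Two of the numbers $b_i(R_{2n})$ are less than $\frac1{10}$ apart, so the last alternative does not occur. Nor does the first, since it would give $|S_n|=1$ for all $n\ge2$. Say the second occurs; the third is symmetric. Then $0<b_i(R_l)<b_i(R_n)<\frac1{10}$ whenever $2\le l\le n-2$. Hence $b_i(R_n)$ converges to a nonzero limit, and $b_i(x_n)\to0$. Since $v(R_n)\to\infty$, the inequality in (c) fails for $R_n$ when $n$ is large.

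We now find a sum for which it holds. For $n\ge2$, the number $\theta_1\log|S_n|$ is within $\frac1{10}$ of an integer $k_n$. Call $n\ge3$ a \emph{record} if $k_n$ exceeds all earlier values. There are infinitely many records. At a record we have $|S_n|\ge e^8|S_{n-1}|$, so $|x_n|$ is within a factor $2$ of $|S_n|$. If $n'<n$ are successive records, it follows that
\[
|S_{n-1}|\le 2e^{1/(5\theta_1)}|x_{n'}|\qquad\text{and}\qquad t_n:=\log\bigl(|x_n|/|x_{n'}|\bigr)\ge1 .
\]
Both $\theta_1t_n$ and $\theta_2t_n$ tend to $0$ modulo $1$. As $\theta_1/\theta_2$ is irrational, the $t_n$ have no finite limit point, so $t_n\to\infty$. Thus, along the records, both $|S_n|/|x_n|$ and $|S_n-x_1|/|x_n|$ tend to $1$. Hence $b_1(S_n)$ and $b_1(S_n-x_1)$ tend to $0$ along the records. But one of $S_n$ and $S_n-x_1$ has valuation at most $v(x_1)$. When $n$ is a large record, that sum satisfies the inequality in (c), a contradiction.
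\end{proof}

\section{Two means on a field}
In this section we choose the mean $m$ and construct a second mean from it. The use of a van der Waerden-type theorem to make a sum resemble one of its terms is in the spirit of \cite{A}.

\begin{lemma}\label{mean}
There is an affinely invariant mean $m$ on $K$ such that every affinely invariant function in $L^2(m)$ is constant, and $T_s\chi=\chi$ almost everywhere for every $s\in K$ and every multiplicative character $\chi$.
\end{lemma}
\begin{proof}
Let $X$ be the closed set of those $p\in\beta K$ for which $\chi(p+s)=\chi(p)$ for all $\chi$ and $s$. It is affinely invariant, since $\chi(hp+s)=\chi(h)\chi(p+s/h)$.

To see that $X$ is non-empty, take finitely many characters, a finite set $S\subset K$ containing $0$, and $\epsilon>0$. Finitely colour $K$ so that each of the characters varies by at most $\epsilon$ on each class. For large $N$, choose $t_1,\dots,t_N\in K$ such that no non-empty subset has sum zero, and give $(s_1,\dots,s_N)\in S^N$ the colour of $\sum s_it_i$. The Hales--Jewett theorem \cite{HJ} gives a monochromatic combinatorial line, and hence a monochromatic set $a+dS$ with $d\ne0$. Then $x=a/d$ satisfies $|\chi(x+s)-\chi(x)|\le\epsilon$ for all $s\in S$ and all our characters. By compactness, $X\neq\emptyset$.

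Applying the Markov--Kakutani theorem first to the translations and then to the dilations, we obtain an invariant regular probability measure on $X$. Let $m$ be an extreme point of the set of all such measures.
\end{proof}

We fix this $m$ from now on. Let $\I$ and $\J$ be the algebras of $T$-invariant and $M$-invariant functions in $L^\infty(m)$. Let $\Str$ consist of the bounded functions measurable with respect to the $\sigma$-algebra that they generate together. The bounded $T$-eigenfunctions are the functions $\psi i$ with $i\in\I$, and the bounded $M$-eigenfunctions are the functions $\chi j$ with $j\in\J$. The corresponding components of a bounded function $f$ are $\psi P_T(f\bar\psi)$ and $\chi P_M(f\bar\chi)$. By Lemma~\ref{mean} every $\chi$ lies in $\I$, so every bounded $M$-eigenfunction lies in $\Str$.

\begin{lemma}\label{indep}
If $i\in\I$ and $j\in\J$ then $\int ij\,dm=\int i\,dm\int j\,dm$. If $b\in\Str$ and $\psi\ne1$ then $\int\psi b\,dm=0$.
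\end{lemma}
\begin{proof}
The dilations preserve $\I$, so $P_Mi$ is affinely invariant and hence constant. This gives the first claim. For the second, by approximation we may take $b=ij$. The functions $M_h(\psi i)$, $h\in K^\times$, are $T$-eigenfunctions with distinct eigenvalues, so they are pairwise orthogonal. Hence $P_M(\psi i)=0$, and $\int\psi ij\,dm=\int P_M(\psi i)j\,dm=0$.
\end{proof}

Under $m$, any finite tuple of multiplicative characters is distributed according to Haar measure on a closed subgroup of a torus. So every finite intersection of the $T$-invariant sets $\{|\chi-1|<\epsilon\}$ has positive measure. Let $\U$ be an ultrafilter, on the Boolean algebra of $T$-invariant measurable sets modulo null sets, that contains all of these sets. We direct $\U$ by reverse inclusion, and write $\lim_L$ for limits along it.

Each $i\in\I$ has a limiting value $\iota(i)$, in the sense that $\|(i-\iota(i))1_L\|_\infty\to0$. We have $\iota(\chi)=1$ for every $\chi$. For $L\in\U$ let $m_L$ be $m$ conditioned on $L$, which is a $T$-invariant mean. Our second mean is defined, for bounded $f$ on $K$, by
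\begin{equation}\label{nu}
\int f\,d\nu=\lim_L\int f\,dm_L=\iota(P_Tf).
\end{equation}
It is $T$-invariant, but need not be $M$-invariant.

The additive characters are orthonormal in $L^2(\nu)$. We write $f^\flat=\sum_\psi(\int f\bar\psi\,d\nu)\psi$ for the projection of $f\in L^2(\nu)$ onto their closed span. This projection is a conditional expectation, and it commutes with translations.

\section{Choosing the colour}
Now fix a finite colouring of $K$. We choose the colour by looking only at differences, with respect to $\nu$. Perhaps surprisingly, the products will ask nothing more of it than positive $\nu$-measure.

For a colour class $C$ and a measurable function $v:\beta K\to[0,1]$, define
\[
\Theta_v(u)=\int v(x)1_C(x-u)\,d\nu(x)\quad(u\in K),\qquad Q_C(v)=\int v\,\Theta_v\,d\nu .
\]
Thus $Q_C(v)$ counts pairs, weighted by $v$, whose difference lies in $C$. It is increasing in $v$ and is unchanged when $v$ is translated. Moreover $\sum_CQ_C(v)=(\int v\,d\nu)^2$.

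Let $C_\psi$ be the component of $1_C$ in the $\psi$-eigenspace of $T$ on $L^2(\nu)$, and put
\begin{equation}\label{theta}
\theta_v(u)=\Bigl\langle v,\,T_{-u}\sum_\psi C_\psi\Bigr\rangle_\nu=\sum_\psi\langle v,C_\psi\rangle_\nu\,\psi(u).
\end{equation}
The series converges uniformly in $u$ and $v$, and $0\le\theta_v\le1$ by (C). By (B), we have $\Theta_v=\theta_v$ almost everywhere with respect to \emph{every} $T$-invariant mean on $K$. In particular
\[
Q_C(v)=\sum_\psi\langle v,C_\psi\rangle_\nu\int v\psi\,d\nu ,
\]
uniformly in $v$. So $Q_C$ is continuous on $\{0\le v\le1\}$ for the weak topology of $L^2(\nu)$.

\begin{lemma}\label{colour}
There are a colour class $C$ and a $T$-invariant measurable set $Z\subset\beta K$, with $\nu(C\cap Z)>0$, that have the following property. For every $\epsilon>0$ there is $\delta>0$ such that $Q_C(v)\ge\delta$ whenever $0\le v\le1_Z$ and $\int v\,d\nu\ge\epsilon$.
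\end{lemma}
\begin{proof}
Start with $Z'=\beta K$, and consider the colours in turn. If there is a $v$ with $0\le v\le1_{Z'}$, $\int v\,d\nu>0$ and $Q_C(v)=0$, replace $Z'$ by a set $\{v\ge t\}$ of positive measure, where $t>0$. After this replacement $Q_C(1_{Z'})=0$. This cannot happen for every colour, as $\sum_CQ_C(1_{Z'})=\nu(Z')^2$. So we reach a colour $C$ and a set $Z'$ of positive measure such that $Q_C(v)>0$ for every nonzero $v$ with $0\le v\le 1_{Z'}$.

Let $Z$ be the union of the countably many translates of $Z'$. By monotonicity and translation invariance, $Q_C(v)>0$ for every nonzero $v$ with $0\le v\le1_Z$. The set of such $v$ with $\int v\,d\nu\ge\epsilon$ is weakly compact, and this gives $\delta$. Finally, $\nu(Z)\nu(C\cap Z)=Q_C(1_Z)>0$.
\end{proof}

We fix this $C$ and $Z$. We also need a set $D$ of elements that are multiplicatively well placed with respect to $C$. Let $\gamma\in\Str$ be the projection of $1_C$ onto the closed span of the $M$-eigenfunctions in $L^2(m)$, and let $D_0=\{\gamma>0\}$. By (C), $D_0$ contains $C$ up to an $m$-null set.

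For $j\in\J$, Lemma~\ref{indep} gives $\int|j|\,dm_L=\int|j|\,dm$. Hence there is $\rho\in\J$, with $0\le\rho\le1$, such that $\lim_L\int_{D_0}j\,dm_L=\int j\rho\,dm$ for all $j\in\J$. Taking $j=1$ gives $\int\rho\,dm\ge\nu(C)>0$. Put $D=D_0\cap\{\rho>0\}$. Then $1_D\in\Str$, and
\begin{equation}\label{D}
\lim_L\int_Dj\,dm_L=\int j\rho\,dm\qquad(j\in\J).
\end{equation}
In particular $m(D)>0$.

\section{Separating the sums from the products}
Suppose that $y$ and $z$ are the next two terms of our sequence. We want to count the choices for the following term $u$. Roughly speaking, if $u$ is drawn from $m_L$ then in the limit this count is an additive quantity times a multiplicative one.

We write $m\otimes m$ for the mean $\E_y\E_z$ on $K^2$. Measurable functions of $z$ are regarded as functions on $\beta(K^2)$ by means of the second projection. Fix sets $A,B\subset K$. Let $\mu\in L^2(m\otimes m)$ be the conditional expectation of $1_B(yz)\gamma(z)\rho(z)$ onto the $\sigma$-algebra generated by the functions $\chi_1(yz)\chi_2(z)$. Then $\mu\geq0$. A conditional expectation of a non-negative function is positive almost everywhere on the set where that function is positive, so
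\begin{equation}\label{mu}
\mu(y,z)>0\quad\text{for almost every $(y,z)$ with $yz\in B$ and $z\in D$.}
\end{equation}

\begin{lemma}\label{separate}
Let $\psi$ be an additive character, and define
\begin{align*}
\Phi_L(y,z)&=\int_D1_A(y+z+u)\,1_C(z+u)\,1_B(yzu)\,1_C(zu)\,\psi(u)\,dm_L(u),\\
\tau_\psi(y,z)&=\int T_{y+z}1_A^\flat\cdot T_z1_C^\flat\cdot\psi\,d\nu .
\end{align*}
Then $\Phi_L\to\tau_\psi\,\mu$ weakly in $L^2(m\otimes m)$.
\end{lemma}
\begin{proof}
Consider the functions
\[
e(y,z)=\psi_1(y+z)\,\psi_2(z)\,\chi_1(yz)\,\chi_2(z).
\]
They are orthonormal in $L^2(m\otimes m)$. Indeed, $\int\psi'\chi'\,dm=0$ unless both characters are trivial, by Lemma~\ref{indep} and dilation invariance.

Let $f_1,f_2,g_1,g_2\in L^\infty(m)$, let $b$ be an additive character times an element of $\Str$, and put
\[
\Phi(y,z)=\int T_{y+z}f_1\cdot T_zf_2\cdot M_{yz}g_1\cdot M_zg_2\cdot b\,dm .
\]
We claim that $\Phi$ lies in the closed span of the functions $e$, and that its coefficient at $e$ is
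\begin{equation}\label{coeff}
\int\psi_1\psi_2\chi_1\chi_2\,P_T(f_1\bar\psi_1)\,P_T(f_2\bar\psi_2)\,P_M(g_1\bar\chi_1)\,P_M(g_2\bar\chi_2)\,b\,dm .
\end{equation}

Below, `eigenfunction' and `weakly mixing' refer to $T$ for the $f$'s and to $M$ for the $g$'s. The claim is immediate if all four functions are eigenfunctions. Both $\Phi$ and (\ref{coeff}) are linear and $L^2$-continuous in each function when the others are fixed, and (\ref{coeff}) vanishes if any of them is weakly mixing. By (C), a bounded function is the sum of a bounded weakly mixing function and a bounded $L^2$-limit of finite sums of bounded eigenfunctions. So it is enough to show that $\E_y\E_z|\Phi|^2=0$ in the two cases below. In both we use the diagonal action on $\beta K\times\beta K$ with the product measure. There $|\Phi|^2$ is an integral of the same form as $\Phi$, with each function $f$ replaced by $f\otimes\bar f$.

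Suppose first that $f_1$ or $g_1$ is weakly mixing. By (B), either $P_T(f_1\otimes\bar f_1)=0$ or $P_M(g_1\otimes\bar g_1)=0$. So Lemma~\ref{average}(ii) applies, with the remaining factors forming $W_z$, and gives $\E_y\E_z|\Phi|^2=0$.

Suppose next that $f_1$ and $g_1$ are eigenfunctions, and that $f_2$ or $g_2$ is weakly mixing. Then $T_{y+z}f_1\cdot M_{yz}g_1$ is $f_1g_1$ times a scalar of modulus one, and $f_1g_1b$ is an additive character times an element of $\Str$. By linearity and approximation we may replace $f_1g_1b$ by $\psi'ij$, with $i\in\I$ and $j\in\J$. This gives
\[
|\Phi(y,z)|=\Bigl|\int T_z(f_2\psi'i)\cdot M_z(g_2j)\,dm\Bigr| .
\]
Multiplying by a bounded eigenfunction preserves weak mixing, so $f_2\psi'i$ or $g_2j$ is weakly mixing. Now (B) and Lemma~\ref{average}(i) give $\E_z|\Phi|^2=0$. This proves the claim.

Apply the claim with $f_1=1_A$, $g_1=1_B$, $f_2=g_2=1_C$ and $b=\psi1_D1_L/m(L)$. By Lemma~\ref{indep}, the coefficient of $\Phi_L$ at $e$ is zero unless $\psi\psi_1\psi_2=1$. When $\psi\psi_1\psi_2=1$, the factors $\chi_1\chi_2$, $P_T(1_A\bar\psi_1)$ and $P_T(1_C\bar\psi_2)$ lie in $\I$, and so tend uniformly on $L$ to constants. By (\ref{nu}) and (\ref{D}), the coefficient tends to
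\begin{equation}\label{limit}
\Bigl(\int1_A\bar\psi_1\,d\nu\int1_C\bar\psi_2\,d\nu\Bigr)\cdot\int P_M(1_B\bar\chi_1)\,P_M(1_C\bar\chi_2)\,\rho\,dm .
\end{equation}

On the other hand, expanding $1_A^\flat$ and $1_C^\flat$ shows that $\tau_\psi$ is an absolutely convergent series in the functions $\psi_1(y+z)\psi_2(z)$ with $\psi\psi_1\psi_2=1$. Its coefficients are given by the first factor of (\ref{limit}). Also, by (A), the coefficient of $\mu$ at $\chi_1(yz)\chi_2(z)$ is
\[
\E_y\int M_y(1_B\bar\chi_1)\,\gamma\bar\chi_2\rho\,dm=\int P_M(1_B\bar\chi_1)\,P_M(\gamma\bar\chi_2)\,\rho\,dm .
\]
This is the second factor of (\ref{limit}), because $\gamma$ and $1_C$ have the same eigencomponents. So $\Phi_L$ and $\tau_\psi\mu$ lie in the closed span of the functions $e$, and the coefficients of $\Phi_L$ converge to those of $\tau_\psi\mu$. Since $|\Phi_L|\le1$, the lemma follows.
\end{proof}

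\section{Building the sequence}
We now choose the terms one at a time. At each stage we have three sets. The next term must lie in $Y$, the sum of the next two or more terms must lie in $A$, and their product must lie in $B$. As in other constructions of infinite patterns (see \cite{ZZ} and the references there), we keep an average over future terms positive.

For $Y,A,B\subset K$ and $y,z\in K$, let $v_{y,z}$ be the indicator function of
\[
\{x\in Z:\ y+z+x\in A,\ \ z+x\in C,\ \ x\in C\},
\]
and define
\[
\Lambda(Y,A,B)=\E_y\E_z\;1_Y(y)\,1_A(y+z)\,1_B(yz)\,1_D(z)\int v_{y,z}\,d\nu .
\]

\begin{lemma}\label{start}
We have $\Lambda(K,K,K)>0$.
\end{lemma}
\begin{proof}
Here $\int v_{y,z}\,d\nu=\langle T_z1_C,1_{C\cap Z}\rangle_\nu$. As in Section 5, this function of $z$ agrees $m$-almost everywhere with the uniformly convergent series $\sum_\psi\langle C_\psi,1_{C\cap Z}\rangle_\nu\psi(z)$. By Lemma~\ref{indep}, only the trivial character contributes to its integral over $D$. Since $Z$ is $T$-invariant, we get
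\[
\Lambda(K,K,K)=m(D)\int_ZC_1^2\,d\nu ,
\]
where $C_1$ is the $T$-invariant component of $1_C$. This is positive, because $\int_ZC_1\,d\nu=\nu(C\cap Z)>0$.
\end{proof}

For $y\ne0$, define
\[
Y_y=(A-y)\cap y^{-1}B,\qquad A_y=(A-y)\cap C,\qquad B_y=y^{-1}B\cap C .
\]

\begin{lemma}\label{step}
If $\Lambda(Y,A,B)>0$, then $\Lambda(Y_y,A_y,B_y)>0$ for infinitely many nonzero $y\in Y$.
\end{lemma}
\begin{proof}
Write $w(y,z)=1_Y(y)1_A(y+z)1_B(yz)$ and $v=v_{y,z}$. For $L\in\U$, put
\[
J_L=\E_y\E_z\;w(y,z)\int_D1_A(y+z+u)\,1_C(z+u)\,1_B(yzu)\,1_C(zu)\,\Theta_v(u)\,dm_L(u).
\]
Since $\nu$ and $Z$ are translation invariant,
\[
\Theta_v(u)=\nu\{x\in Z:\ z+u+x\in A_y,\ \ u+x\in C,\ \ x\in C\}.
\]
Comparing with the definition of $\Lambda$, and using $m_L\le m/m(L)$, we see that
\[
J_L\le\frac1{m(L)}\,\E_y\,1_Y(y)\,\Lambda(Y_y,A_y,B_y).
\]
Finite sets are null, so it is enough to show that $\lim_LJ_L>0$.

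The mean $m_L$ is $T$-invariant, so we may replace $\Theta_v$ by $\theta_v$ in $J_L$. The series (\ref{theta}) converges uniformly in $y$, $z$ and $u$, and its coefficients are bounded functions of $(y,z)$. Applying Lemma~\ref{separate} term by term, we obtain
\[
\lim_LJ_L=\int w\,\tau\,\mu\;d(m\otimes m),\qquad\text{where}\quad\tau(y,z)=\int T_{y+z}1_A^\flat\cdot T_z1_C^\flat\cdot\theta_v\,d\nu .
\]
Now $v\le T_{y+z}1_A$ and $v\le T_z1_C$, so $v^\flat\le T_{y+z}1_A^\flat$ and $v^\flat\le T_z1_C^\flat$. Also $0\le\theta_v\le1$ and $\theta_v^\flat=\theta_v$. By the Cauchy--Schwarz inequality,
\[
\tau(y,z)\ge\int(v^\flat)^2\theta_v\,d\nu\ge\Bigl(\int v^\flat\theta_v\,d\nu\Bigr)^2=\Bigl(\int v\,\theta_v\,d\nu\Bigr)^2=Q_C(v)^2 .
\]

Since $\Lambda(Y,A,B)>0$, there is $\epsilon>0$ such that the set of $(y,z)$ with $w(y,z)=1$, $z\in D$ and $\int v_{y,z}\,d\nu\ge\epsilon$ has positive measure. On this set $\tau\ge\delta^2$ by Lemma~\ref{colour}, and $\mu>0$ almost everywhere by (\ref{mu}). As $w$, $\tau$ and $\mu$ are non-negative, we conclude that $\lim_LJ_L>0$.
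\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
For every finite colouring of an infinite field, and in particular of $\Q$, there are distinct nonzero elements $x_1,x_2,\dots$ such that all the sums $x_i+x_{i+1}+\dots+x_j$ and all the products $x_ix_{i+1}\cdots x_j$, for $1\le i<j$, have the same colour.
\end{theorem}
\begin{proof}
Pass to a countably infinite subfield $K$, and choose $C$ as in Section 5. Start with $Y_0=A_0=B_0=K$. By Lemmas~\ref{start} and \ref{step}, we may choose distinct nonzero $x_0,x_1,\dots$ with $x_n\in Y_n$, where
\[
Y_{n+1}=(A_n-x_n)\cap x_n^{-1}B_n,\qquad A_{n+1}=(A_n-x_n)\cap C,\qquad B_{n+1}=x_n^{-1}B_n\cap C,
\]
keeping $\Lambda(Y_n,A_n,B_n)>0$ throughout.

Let $1\le i<j$. As $x_j\in Y_j$, we have $x_{j-1}+x_j\in A_{j-1}$ and $x_{j-1}x_j\in B_{j-1}$. Since $x_n+A_{n+1}\subset A_n$ and $x_nB_{n+1}\subset B_n$ for every $n$, downward induction gives $x_i+\dots+x_j\in A_i$ and $x_i\cdots x_j\in B_i$. Both $A_i$ and $B_i$ are contained in $C$, because $i\ge1$.
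\end{proof}

\section{Concluding remarks}
The obvious next question is whether the terms $x_i$ can be given the same colour as the consecutive sums and products. Our argument does not reach this. It would need the weight $1_C(u)$ in Lemma~\ref{separate}, and with an arbitrary weight the two operations no longer separate. The reason is the identity $\psi((z+u)^2)=\psi(z^2)\psi(u^2)\psi(2zu)$, which ties together $z$, $u$, $z+u$ and $zu$. Quadratic phases of this kind are central to \cite{GS} and \cite{ZZ}, and the methods there may help.

It would also be interesting to know where the boundary between Theorems~\ref{negative} and \ref{main} lies. The first uses a prime that is not inverted, together with a place at which the partial sums are unbounded. The second uses division throughout. Is there a proper subring of $\Q$ in which every finite colouring has an injective sequence with monochromatic consecutive sums and products? The rationals with odd denominator seem to be the natural case to try.

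\end{document}
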